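# A locally connected continuum without convergent sequences in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC a separable locally connected continuum $K$ of weight $\mathfrak c$ with no nontrivial convergent sequences. Earlier examples used CH or $\diamondsuit$. In our example the closure of every countably infinite discrete set is a copy of $\beta\mathbb N$, $\operatorname{Ind}K=1$, and $C(K)$ is a Grothendieck space. We also construct a nowhere continuous function $K\to[0,1]$ that maps compact sets to compact sets and connected sets to connected sets.

## 1. Introduction

All spaces are Hausdorff. A *continuum* is a compact connected space, and a *Peano continuum* is a metrizable locally connected continuum. We write $\mathbb N=\{1,2,\dots\}$, $2=\{0,1\}$ and $\mathfrak c=2^{\aleph_0}$. Standard facts of general topology can be found in [1].

### Previous results

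Juhász asked in 2001 whether there is a nondegenerate locally connected continuum without nontrivial convergent sequences. Van Mill [9] constructed an infinite-dimensional one under the Continuum Hypothesis (CH). Under the stronger assumption $\diamondsuit$, Hart and Kunen [4] constructed one that is hereditarily separable and has covering dimension $1$. They left open whether such a space can have small inductive dimension $1$. To my knowledge, no example was known in ZFC.

The question arose in the study of *preserving* functions, which are those that map compact sets to compact sets and connected sets to connected sets. McMillan [8] proved that every preserving function on a locally connected Fréchet space is continuous. Gerlits, Juhász, Soukup and Szentmiklóssy [2] proved such theorems for other locally connected spaces, including compact ones with suitable convergence properties.

The nearest approach to a compact counterexample that I know of is due to Juhász and van Mill [7]. Under CH, they found a discontinuous function on van Mill's continuum that preserves compact sets and continua. It does not preserve connected sets.

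### New results

**Theorem A (ZFC).** *There is a separable locally connected continuum $K$ of weight $\mathfrak c$ with the following properties.*

1. *The closure of every countably infinite discrete subspace $D\subseteq K$ is $\beta D$. In particular, $K$ has no nontrivial convergent sequences, and every infinite closed subset of $K$ contains a copy of $\beta\mathbb N$.*
2. *$\dim K=\operatorname{ind}K=\operatorname{Ind}K=1$.*
3. *$C(K)$ is a Grothendieck space: every weak$^*$ convergent sequence of Radon measures on $K$ converges weakly.*

*Given any Peano continuum $P$, one can choose $K$ so that it maps onto $P$ by a continuous map with connected fibres.*

**Theorem B (ZFC).** *For the continuum $K$ that we construct, there is a function $f\colon K\to[0,1]$ such that:*

1. *$f(C)=[0,1]$ for every connected $C\subseteq K$ with more than one point;*
2. *for every compact $E\subseteq K$, the set $f(E)$ is either finite or all of $[0,1]$.*

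*Thus $f$ is preserving and is continuous at no point.*

Theorem A answers Juhász's question without additional axioms. Theorem B shows that "Fréchet" cannot be replaced by "compact" in McMillan's theorem. To my knowledge, Theorem B and the existence of an example with $\operatorname{ind}=1$ are new even as consistency results.

Theorem A is sharp in three respects.

- The weight cannot be lowered in ZFC. Under Martin's Axiom (MA), compact spaces of weight less than $\mathfrak c$ are sequentially compact.
- Hereditary separability cannot be obtained in ZFC. Under MA + ¬CH, compact hereditarily separable spaces are hereditarily Lindelöf [11], and hence first countable. We do not settle the hereditarily separable form of the Hart–Kunen question.
- Our space has a base of open sets with zero-dimensional boundaries. By [4, §4], no example has a base of open sets with scattered boundaries.

### Method

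Like [9] and [4], we use an inverse limit of length $\omega_1$ with monotone bonding maps. We work with compact zero-dimensional graphs and pass to a continuum only at the end. This language comes from the model of the Menger curve of Panagiotopoulos and Solecki [10].

The main new step is Lemma 2. It imposes $\mathfrak c$ separation requirements at once and preserves local connectedness. Each requirement is switched off on a small set. A variant of Hausdorff's construction of an independent family [5] ensures that any finitely many requirements can eventually be switched off together.

## 2. Compact graphs

A *graph* is a nonempty compact zero-dimensional space $X$ with a closed, reflexive, symmetric relation $R_X\subseteq X^2$. The elements of $R_X$, including the loops $(x,x)$, are called *edges*. We write $x\sim y$ for $(x,y)\in R_X$. Closed subsets carry the induced relation.

Two subsets are *adjacent* if some edge joins a point of one to a point of the other. In particular, nonadjacent sets are disjoint. We use three further terms.

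- A closed set is *linked* if it is not the union of two nonempty nonadjacent closed sets.
- A graph is *good* if it is linked, has a base of linked clopen sets, and has weight at most $\mathfrak c$.
- A continuous map $p\colon Y\to X$ between graphs is *monotone* if its fibres are linked and $(p\times p)(R_Y)=R_X$. Thus every edge of $X$ lifts to an edge of $Y$, and $p$ is onto.

**Example.** Let $\Gamma$ be a set. Declare $u,v\in2^\Gamma$ adjacent if they differ in at most one coordinate. A *subcube* is a nonempty set obtained by prescribing the values of some coordinates. Every subcube is linked. Indeed, suppose that it is the union of nonadjacent closed sets $A$ and $B$, and that $a\in A$. Then $A$ contains every point of the subcube that differs from $a$ in finitely many coordinates. These points are dense, so $B=\emptyset$.

**Lemma 1.**

(a) *Preimages of linked sets under monotone maps are linked. Hence compositions of monotone maps are monotone.*

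(b) *Let $\lambda\le\omega_1$ be a limit ordinal, and let $(X_\alpha)_{\alpha<\lambda}$ be an inverse system of good graphs with monotone bonding maps. Let $X$ be its limit, with projections $p_\alpha$. Put $x\sim y$ if $p_\alpha x\sim p_\alpha y$ for all $\alpha$. Then $X$ is good and every $p_\alpha$ is monotone.*

*Proof.* (a) Let $C$ be linked, and suppose that $p^{-1}(C)=A\cup B$ with $A,B$ nonempty, closed and nonadjacent. Since fibres are linked, $A$ and $B$ are unions of fibres. The nonempty closed sets $p(A)$ and $p(B)$ cover $C$, so an edge joins them. A lift of this edge joins $A$ to $B$, a contradiction.

(b) The relation $R_X$ is the inverse limit of the compact spaces $R_{X_\alpha}$ under surjective maps. So it is closed and maps onto each $R_{X_\alpha}$.

Suppose that $p_\alpha^{-1}(x)=A\cup B$ with $A,B$ nonempty, closed and nonadjacent. The compact sets
$$(A\times B)\cap(p_\beta\times p_\beta)^{-1}(R_{X_\beta})$$
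decrease with $\beta$ and have empty intersection. Hence $p_\beta(A)$ and $p_\beta(B)$ are nonadjacent for some $\beta\ge\alpha$. Their union is the fibre of $X_\beta\to X_\alpha$ over $x$, which is linked. This contradiction shows that $p_\alpha$ is monotone.

By (a), $X$ is linked, and the preimages of the linked clopen subsets of the $X_\alpha$ form a base of linked clopen sets. The weight of $X$ is at most $\aleph_1\cdot\mathfrak c=\mathfrak c$. ∎

## 3. The extension step

Fix a good graph $X$. A *task* on $X$ is a sequence $t=(O_n,\varepsilon_n)_{n\in\mathbb N}$ in which $\varepsilon_n\in2$ and the $O_n$ are pairwise disjoint, symmetric, relatively clopen subsets of $R_X$, possibly empty. We also require:

> **(T)** For every edge $(x,y)$ there is $d\in2$ such that $\varepsilon_n=d$ whenever $O_n$ contains one of $(x,x)$, $(x,y)$, $(y,y)$.

The compact space $R_X$ has at most $\mathfrak c$ clopen subsets, so there are at most $\mathfrak c$ tasks.

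Let $F_n$ be the finite set of all functions $\{0,1\}^n\to\{1,\dots,2^{n+1}\}$, and put $Z=\prod_{n\in\mathbb N}F_n$. A *request* consists of

- a task,
- a sequence $(m_n)$, where $m_n$ is a probability measure on $F_n$, and
- a number in $[0,1]$, called the *colour*.

Colours are used only for Theorem B. There are exactly $\mathfrak c$ requests.

Let $\Gamma=2^{\mathbb N}$, regarded as an index set. Assign a request to each $r\in\Gamma$ so that every request is assigned at least twice. Write $(O^r_n,\varepsilon^r_n)_n$ and $(m_n^r)_n$ for the task and the measures assigned to $r$. Write $r|n$ for the first $n$ terms of $r$.

The $2^{n+1}$ sets $\{h\in F_n:h(r|n)=j\}$ partition $F_n$. Choose one of them, $G^r_n$, such that
$$m^r_n(G^r_n)\le2^{-n-1}.\tag{1}$$
The values of a function at distinct arguments can be chosen independently. So, for finite $J\subseteq\Gamma$,
$$\bigcap_{r\in J}G^r_n\ne\emptyset\quad\text{whenever the sequences } r|n\ (r\in J)\text{ are distinct}.\tag{2}$$
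For $J=\emptyset$ the intersection means $F_n$.

Call $(z,u)\in Z\times2^\Gamma$ *admissible for an edge* $e\in R_X$ if, for all $r\in\Gamma$ and $n\in\mathbb N$,
$$\bigl(e\in O^r_n\ \text{ and }\ z_n\notin G^r_n\bigr)\ \Longrightarrow\ u_r=\varepsilon^r_n.\tag{3}$$
This is a closed condition on $(e,z,u)$. Define
$$X^+=\{(x,z,u)\in X\times Z\times2^\Gamma:(z,u)\text{ is admissible for }(x,x)\}.$$
The edges of $X^+$ are the following pairs of its points.

- **(H)** $(x,z,u)\sim(y,z,u)$, if $x\sim y$ and $(z,u)$ is admissible for $(x,y)$.
- **(V)** $(x,z,u)\sim(x,z',u')$, if $u$ and $u'$ differ in at most one coordinate. There is no further restriction on $z$ and $z'$.

This relation is closed, reflexive and symmetric. The projection $\pi\colon X^+\to X$ sends edges to edges.

For each edge $e=(x,y)$ of $X$, apply (T) to the task of every $r\in\Gamma$. This gives a point $d^e\in2^\Gamma$ such that
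$$(z,d^e)\text{ is admissible for }(x,x),\ (x,y)\text{ and }(y,y),\text{ for every }z\in Z.\tag{4}$$
In particular $X^+\neq\emptyset$, so $X^+$ is a graph.

Let $(\bar x,\bar z,\bar u)\in X^+$. A *standard neighbourhood* of this point is a set
$$W=\{(x,z,u)\in X^+:\ x\in C,\ \ z_n=\bar z_n\text{ for }n\le N,\ \ u|J=\bar u|J\},\tag{5}$$
where $J\subseteq\Gamma$ is finite, $N\ge0$, $C$ is a linked clopen neighbourhood of $\bar x$, and:

- (i) the sequences $r|N$ for $r\in J$ are distinct;
- (ii) for $r\in J$ and $n\le N$, the set $R_X\cap C^2$ is either contained in $O^r_n$ or disjoint from it.

Given $J$, condition (i) holds for all large $N$. Given $J$ and $N$, condition (ii) holds for all sufficiently small $C$, because the $O^r_n$ are clopen in $R_X$. So the standard neighbourhoods form a clopen base of $X^+$.

**Lemma 2.** *For every standard neighbourhood $W$ as in (5), the map $\pi|W\colon W\to C$ is monotone. Consequently $X^+$ is good and $\pi$ is monotone.*

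*Proof.* For an edge $e$ of $C$, let $v^e\in2^\Gamma$ agree with $\bar u$ on $J$ and with $d^e$ outside $J$.

*Edges lift.* By (i) and (2), there is $z^*\in Z$ with $z^*_n=\bar z_n$ for $n\le N$ and $z^*_n\in\bigcap_{r\in J}G^r_n$ for $n>N$. Let $e=(x,y)$ be an edge of $C$, and let $e'$ be one of $(x,x)$, $(x,y)$, $(y,y)$. We check that $(z^*,v^e)$ is admissible for $e'$.

For $r\notin J$, condition (3) follows from (4). Let $r\in J$, and suppose that $e'\in O^r_n$ and $z^*_n\notin G^r_n$. Then $n\le N$, so $\bar z_n\notin G^r_n$. Also $(\bar x,\bar x)\in O^r_n$ by (ii). Since $(\bar x,\bar z,\bar u)\in X^+$, we get $v^e_r=\bar u_r=\varepsilon^r_n$.

Thus $(x,z^*,v^e)$ and $(y,z^*,v^e)$ belong to $W$ and are joined by an edge of type (H).

*Fibres are linked.* Fix $x\in C$ and put $v=v^{(x,x)}$. For $z\in Z$ let
$$Q_z=\{u:(x,z,u)\in W\}.$$
By (3) and (5), each $Q_z$ is empty or a subcube. If $Q_z$ contains some $u$, then it contains $v$. Indeed, $v$ agrees with $u$ on $J$, and it satisfies (3) for $r\notin J$ by (4).

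The fibre of $W$ over $x$ is therefore the union of the linked sets $\{x\}\times\{z\}\times Q_z$ with $Q_z\neq\emptyset$. These sets contain the points $(x,z,v)$, which are pairwise adjacent by (V). If the fibre is split into two nonadjacent closed sets, then each of these linked sets lies in one part, and they all lie in the same part. So the fibre is linked.

This proves that $\pi|W$ is monotone. By Lemma 1(a), $W$ is linked. The choice $J=\emptyset$, $N=0$, $C=X$ shows that $\pi$ is monotone and $X^+$ is linked. Finally, $X\times Z\times2^\Gamma$ has weight $\mathfrak c$. ∎

## 4. The continuum

Let $X_0$ be any metrizable good graph. A single point suffices for everything except the last sentence of Theorem A. Put $X_{\alpha+1}=X_\alpha^+$ for $\alpha<\omega_1$, and take inverse limits at limit ordinals. By Lemmas 1 and 2, all these graphs are good and all the maps between them are monotone.

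Let $S=X_{\omega_1}$, with projections $p_\alpha\colon S\to X_\alpha$, and write $R_\alpha=R_{X_\alpha}$. For $s\in S$ write
$$p_{\alpha+1}(s)=\bigl(p_\alpha(s),z^\alpha(s),u^\alpha(s)\bigr).$$
When $\alpha$ is fixed, $O^r_n$, $\varepsilon^r_n$ and $G^r_n$ denote the data used to build $X_\alpha^+$. The *colour of $(\alpha,r)$* is the colour assigned to $r$ at that stage.

If $s\sim s'$ in $S$ and $\alpha<\omega_1$, the definition of the edges gives the following.

- **(E1)** $u^\alpha(s)$ and $u^\alpha(s')$ differ in at most one coordinate.
- **(E2)** If $p_\alpha s\ne p_\alpha s'$, then $(z^\alpha(s),u^\alpha(s))=(z^\alpha(s'),u^\alpha(s'))$, and this pair is admissible for the edge $(p_\alpha s,p_\alpha s')$.

By compactness, every clopen subset of $S$ is the preimage of a clopen subset of some $X_\alpha$ with $\alpha<\omega_1$. For countably many clopen sets, one $\alpha$ works for all of them. Since edges lift, two subsets of $X_\alpha$ are adjacent if and only if their preimages in $S$ are adjacent.

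**Lemma 3.** *Let $\alpha<\omega_1$, let $(O_n,\varepsilon_n)_n$ be a task on $X_\alpha$, let $(s_n)_n$ be a sequence in $S$, and let $\theta\in[0,1]$. There is $r\in\Gamma$ such that $(\alpha,r)$ has colour $\theta$ and, for every $n$:*

(a) *if $(p_\alpha s_n,p_\alpha s_n)\in O_n$, then $u^\alpha_r(s_n)=\varepsilon_n$;*

(b) *if $s_n\sim s'$, $p_\alpha s_n\ne p_\alpha s'$ and $(p_\alpha s_n,p_\alpha s')\in O_n$, then $u^\alpha_r(s_n)=u^\alpha_r(s')=\varepsilon_n$.*

*Proof.* Let $m_n$ be the point mass at $z^\alpha_n(s_n)$. Choose $r$ whose request consists of the given task, these measures, and $\theta$. By (1), $z^\alpha_n(s_n)\notin G^r_n$ for every $n$. Now apply (3), using the definition of $X_\alpha^+$ for (a) and (E2) for (b). ∎

When only finitely many terms of a task are specified below, the remaining $O_n$ are empty and the remaining $\varepsilon_n$ and $s_n$ are arbitrary.

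**Lemma 4.** *Every point of $S$ is adjacent to at most one other point.*

*Proof.* Suppose that $s,t_1,t_2$ are distinct and that $s\sim t_1$ and $s\sim t_2$. Choose $\alpha<\omega_1$ such that their images in $X_\alpha$ are distinct. Take pairwise disjoint clopen neighbourhoods $b,b_1,b_2$ of these images.

For $i=1,2$, let $O_i$ consist of the edges of $X_\alpha$ with one end in $b$ and the other in $b_i$. Put $\varepsilon_1=0$ and $\varepsilon_2=1$. The sets $O_1,O_2$ are disjoint and contain no loops, so (T) holds. Lemma 3(b) with $s_1=s_2=s$ gives an $r$ with both $u^\alpha_r(s)=0$ and $u^\alpha_r(s)=1$, a contradiction. ∎

So $\sim$ is a closed equivalence relation on $S$ whose classes have at most two points. Define
$$K=S/{\sim},$$
and let $q\colon S\to K$ be the quotient map. The space $K$ is compact Hausdorff and has weight at most $\mathfrak c$. By (4), $z^0$ maps $S$ onto the infinite set $Z$, so $K$ is infinite.

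Sets $A,B\subseteq S$ are nonadjacent exactly when $q(A)\cap q(B)=\emptyset$. It follows that $q$ maps linked sets to connected sets. In particular, $K$ is a continuum.

### Local connectedness

Let $U$ be an open neighbourhood of $k\in K$. For each point of $q^{-1}(k)$ choose a linked clopen neighbourhood inside $q^{-1}(U)$, and let $V$ be the union of these neighbourhoods. Then $q(V)\subseteq U$ is a union of connected sets containing $k$, so it is connected. It contains the open neighbourhood $K\setminus q(S\setminus V)$ of $k$. Hence components of open subsets of $K$ are open, and $K$ is locally connected.

### Dimension

For clopen $B\subseteq S$ put
$$L(B)=q(B)\cap q(S\setminus B).$$
Every point of $L(B)$ has exactly one preimage in $B$. So $q$ maps the compact set $B\cap q^{-1}(L(B))$ homeomorphically onto $L(B)$, and $\operatorname{Ind}L(B)\le0$.

Let $E,E'\subseteq K$ be disjoint closed sets. Choose a clopen $B\supseteq q^{-1}(E)$ that misses $q^{-1}(E')$. Then $K\setminus L(B)$ is the union of the disjoint open sets
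$$K\setminus q(S\setminus B)\supseteq E\qquad\text{and}\qquad K\setminus q(B)\supseteq E'.$$
Thus $\operatorname{Ind}K\le1$. Both $\dim K$ and $\operatorname{ind}K$ are at most $\operatorname{Ind}K$, and both are positive because $K$ is a nondegenerate continuum. This proves Theorem A(2).

### Separability

Regard $X_\alpha$ as a subspace of $\Omega_\alpha=X_0\times(Z\times2^\Gamma)^\alpha$. We define maps $\rho_\alpha\colon\Omega_\alpha\to X_\alpha$ for $\alpha\le\omega_1$ that commute with the projections. They need not be continuous.

Let $\rho_0$ be the identity, and use the induced map at limit ordinals. For $(w,z,u)\in\Omega_\alpha\times Z\times2^\Gamma$, put $x=\rho_\alpha(w)$ and $\rho_{\alpha+1}(w,z,u)=(x,z,\hat u)$, where
$$\hat u_r=\begin{cases}\varepsilon^r_n&\text{if }(x,x)\in O^r_n\text{ and }z_n\notin G^r_n\text{ for some }n,\\ u_r&\text{otherwise.}\end{cases}$$
For each $r$ there is at most one such $n$, since the $O^r_n$ are pairwise disjoint. Clearly $(x,z,\hat u)\in X_{\alpha+1}$.

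*Claim. If $U\subseteq X_\alpha$ is nonempty and open, then $\rho_\alpha^{-1}(U)$ has nonempty interior.*

We use induction on $\alpha$. The case $\alpha=0$ is trivial. At a limit stage, $U$ contains the preimage of a nonempty open set from an earlier stage, and the claim follows.

For the step from $\alpha$ to $\alpha+1$, it suffices to treat a standard neighbourhood $W$ with data $C,N,J$. For fixed $r$, the sets $A^r_n=\{x:(x,x)\in O^r_n\}$ are clopen and pairwise disjoint. Treating the elements of $J$ one at a time, find a nonempty open $C'\subseteq C$ such that, for each $r\in J$, either $C'$ misses every $A^r_n$, or $C'\subseteq A^r_{n(r)}$ for some $n(r)$.

By Lemma 2 there is $(x',z',u')\in W$ with $x'\in C'$. Choose $M\ge N$ at least as large as all the $n(r)$ that are defined. Consider the triples $(w,z,u)$ such that
$$\rho_\alpha(w)\in C',\qquad z_n=z'_n\ \ (n\le M),\qquad u|J=u'|J.$$
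By the induction hypothesis, they form a set with nonempty interior.

Take such a triple, and let $x=\rho_\alpha(w)$ and $r\in J$. If $x\in A^r_n$ and $z_n\notin G^r_n$, then $n=n(r)\le M$. Hence $x'\in A^r_n$ and $z'_n\notin G^r_n$, so $\varepsilon^r_n=u'_r=u_r$. Therefore $\hat u|J=u'|J$, and $\rho_{\alpha+1}(w,z,u)\in W$. This proves the claim.

The space $\Omega_{\omega_1}$ is a product of $\mathfrak c$ separable spaces, so it is separable by the Hewitt–Marczewski–Pondiczery theorem. By the claim, $\rho_{\omega_1}$ sends a countable dense set to a dense subset of $S$. Hence $S$ and $K$ are separable.

### Maps onto Peano continua

Panagiotopoulos and Solecki [10, §2] show that every Peano continuum $P$ is homeomorphic to a quotient $X_0/R_{X_0}$, where $X_0$ is the limit of an inverse sequence of finite connected graphs with monotone bonding maps and $R_{X_0}$ is an equivalence relation. This $X_0$ is metrizable, and it is good by Lemma 1. Start the construction with it.

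The composition $S\to X_0\to P$ is constant on $\sim$-classes, so it induces a continuous surjection $K\to P$. Each fibre has the form $q(p_0^{-1}(A))$, where $A$ is an $R_{X_0}$-class. Such a class is linked, so the fibre is connected by Lemma 1(a).

## 5. Sequences of points and measures

**Lemma 5.** *Let $E_n\subseteq K$ ($n\in\mathbb N$) be compact sets that have pairwise disjoint open neighbourhoods. Let $\nu_n$ be Radon probability measures on $K$, and let $\varepsilon_n\in2$. There is a continuous $g\colon K\to[0,1]$ such that*
$$\nu_n\bigl(\{k\in E_n:g(k)\ne\varepsilon_n\}\bigr)\le2^{-n}\qquad\text{for every }n.$$

*Proof.* Let $U_n\supseteq E_n$ be pairwise disjoint open sets. Choose clopen sets $a_n$ with $q^{-1}(E_n)\subseteq a_n\subseteq q^{-1}(U_n)$. They are pairwise nonadjacent. Choose $\alpha<\omega_1$ and clopen $b_n\subseteq X_\alpha$ with $a_n=p_\alpha^{-1}(b_n)$, and put $O_n=R_\alpha\cap b_n^2$. For every edge $(x,y)$ of $X_\alpha$, at most one $b_n$ meets $\{x,y\}$. So $(O_n,\varepsilon_n)_n$ is a task.

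By the Hahn–Banach and Riesz theorems, $\nu_n$ is the image under $q$ of a Radon probability measure $\lambda_n$ on $S$. Let $m_n$ be the image of $\lambda_n$ under $z^\alpha_n\colon S\to F_n$. Choose distinct $r,r'\in\Gamma$ that are both assigned this task and these measures at stage $\alpha$. Put
$$T_i=\{s\in S:u^\alpha_r(s)=u^\alpha_{r'}(s)=i\}\qquad(i=0,1).$$
By (E1), $T_0$ and $T_1$ are nonadjacent. So $q(T_0)$ and $q(T_1)$ are disjoint closed sets. Choose a continuous $g\colon K\to[0,1]$ equal to $i$ on $q(T_i)$.

If $s\in a_n$ and $z^\alpha_n(s)\notin G^r_n\cup G^{r'}_n$, then $s\in T_{\varepsilon_n}$ by (3), and so $g(q(s))=\varepsilon_n$. Hence the measure in the statement is at most $m_n(G^r_n)+m_n(G^{r'}_n)$. By (1), this is at most $2^{-n}$. ∎

### Proof of Theorem A(1)

Let $D=\{k_n:n\in\mathbb N\}$ be discrete, with the $k_n$ distinct. By regularity, these points have pairwise disjoint open neighbourhoods. Apply Lemma 5 with $E_n=\{k_n\}$ and $\nu_n$ the point mass at $k_n$. It shows that every function $D\to2$ extends to a continuous function $K\to[0,1]$. So disjoint subsets of $D$ have disjoint closures, which means that $\overline D=\beta D$.

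Every infinite subset of a Hausdorff space contains a countably infinite discrete subset. So every infinite closed subset of $K$ contains a copy of $\beta\mathbb N$, and $K$ has no nontrivial convergent sequence. Since $\beta\mathbb N$ has weight $\mathfrak c$ and cardinality $2^{\mathfrak c}$, it also follows that $K$ has weight exactly $\mathfrak c$ and that $|K|=2^{\mathfrak c}$. ∎

### Proof of Theorem A(3)

Deriving the Grothendieck property from a separation property of disjoint sequences is a familiar idea; see Haydon [6]. We use Grothendieck's criterion [3]: a bounded set $\mathcal M$ of Radon measures on a compact space is relatively weakly compact if and only if $\sup_{\mu\in\mathcal M}|\mu(U_j)|\to0$ for every sequence $(U_j)$ of pairwise disjoint open sets. It suffices to consider real measures.

Suppose that $(\mu_n)$ is weak$^*$ null but not weakly null. Then it is bounded and not relatively weakly compact. Let $\eta$ be the supremum of the numbers
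$$\liminf_j|\mu_{n_j}|(U_j),$$
taken over all $n_1<n_2<\cdots$ and all sequences $(U_j)$ of pairwise disjoint open sets. Boundedness gives $\eta<\infty$. The criterion gives $\eta>0$, because $|\mu_n|(U_j)\to0$ as $j\to\infty$ for each fixed $n$.

Pass to a subsequence for which there are pairwise disjoint open sets $U_n$ with $|\mu_n|(U_n)>2\eta/3$. By the Hahn decomposition and regularity, there are disjoint compact sets $E_n^+,E_n^-\subseteq U_n$ such that $\mu_n=|\mu_n|$ on $E_n^+$, $\mu_n=-|\mu_n|$ on $E_n^-$, and
$$|\mu_n|(E_n)>2\eta/3,\qquad\text{where }E_n=E_n^+\cup E_n^-.$$

Partition $\mathbb N$ into infinite sets $A_1,A_2,\dots$. We apply Lemma 5 with the measures $|\mu_n|/\|\mu_n\|$, first to the sequence $E_1^+,E_1^-,E_2^+,E_2^-,\dots$, and then, once for each $j$, to the sequence $(E_n)$. After rescaling the first function, we obtain continuous functions $h\colon K\to[-1,1]$ and $g_j\colon K\to[0,1]$ with the following properties.

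- Apart from a subset of $E_n$ whose $|\mu_n|$-measure tends to $0$, we have $h=1$ on $E_n^+$ and $h=-1$ on $E_n^-$.
- For each fixed $j$, apart from a subset of $E_n$ whose $|\mu_n|$-measure tends to $0$, the function $g_j$ equals $1$ on $E_n$ if $n\in A_j$, and equals $0$ on $E_n$ if $n\notin A_j$.

Put
$$f_j=\max\Bigl\{0,\ 2\Bigl(g_j-\sum_{i<j}g_i\Bigr)-1\Bigr\},\qquad V_j=\{k:f_j(k)>0\}.$$
Then $0\le f_j\le1$. On $V_j$ we have $g_j>1/2$ and $g_i<1/2$ for all $i<j$. So the open sets $V_j$ are pairwise disjoint.

Fix $j$ and let $n\to\infty$ within $A_j$. The two properties above give
$$\int_{E_n}hf_j\,d\mu_n=|\mu_n|(E_n)+o(1).$$
Since $\int_Khf_j\,d\mu_n\to0$, we also have
$$\int_{K\setminus E_n}hf_j\,d\mu_n=-|\mu_n|(E_n)+o(1).$$
The function $hf_j$ is bounded in absolute value by $1$ and vanishes outside $V_j$. Therefore
$$|\mu_n|(V_j)\ge2|\mu_n|(E_n)-o(1)\ge4\eta/3-o(1).$$
So we can choose $n_1<n_2<\cdots$ with $|\mu_{n_j}|(V_j)>7\eta/6$ for all $j$. This contradicts the definition of $\eta$. ∎

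This completes the proof of Theorem A.

## 6. A nowhere continuous preserving function

We first find disjoint separating sets that control the images of connected sets. We then show that they leave enough room to control the images of compact sets.

For $\alpha<\omega_1$ and $r\in\Gamma$ put
$$L_{\alpha,r}=L\bigl(\{s\in S:u^\alpha_r(s)=0\}\bigr).$$

**Lemma 6.** *The sets $L_{\alpha,r}$ are pairwise disjoint. If $C\subseteq K$ is connected and has more than one point, then for every $\theta\in[0,1]$ it meets some $L_{\alpha,r}$ with $(\alpha,r)$ of colour $\theta$.*

*Proof.* Let $k\in L_{\alpha,r}$. Then $q^{-1}(k)=\{s,s'\}$ with $u^\alpha_r(s)\ne u^\alpha_r(s')$. So $p_{\alpha+1}s\ne p_{\alpha+1}s'$, whereas $p_\alpha s=p_\alpha s'$ by (E2). Thus $k$ determines $\alpha$. By (E1), it also determines $r$. This proves disjointness.

Now choose $s_1,s_2\in S$ whose images are distinct points of $C$. Since $\sim$ is closed, they have nonadjacent clopen neighbourhoods, say $p_\alpha^{-1}(b_1)$ and $p_\alpha^{-1}(b_2)$. The sets $O_i=R_\alpha\cap b_i^2$, with $\varepsilon_1=0$ and $\varepsilon_2=1$, form a task. Lemma 3(a) gives $r$ such that $(\alpha,r)$ has colour $\theta$, $u^\alpha_r(s_1)=0$ and $u^\alpha_r(s_2)=1$.

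The closed sets $q(\{u^\alpha_r=0\})$ and $q(\{u^\alpha_r=1\})$ cover $K$, and $C$ meets both. Since $C$ is connected, it meets their intersection $L_{\alpha,r}$. ∎

**Lemma 7.** *Let $B\subseteq S$ be clopen, and let $D\subseteq K\setminus L(B)$ be countably infinite and discrete. Then $\overline D\cap L(B)=\emptyset$.*

*Proof.* Fix $k\in L(B)$, and write $q^{-1}(k)=\{s_1,s'\}$ with $s_1\in B$ and $s'\notin B$. Enumerate $D$ without repetitions as $\{q(s_n):n\ge2\}$. Since $D$ is discrete and misses the closed set $L(B)$, the points $s_n$ ($n\ge2$) have pairwise disjoint clopen neighbourhoods $a_n$ that miss $q^{-1}(L(B))$.

Choose $\alpha<\omega_1$ and clopen sets $b,b_n\subseteq X_\alpha$ with $B=p_\alpha^{-1}(b)$ and $a_n=p_\alpha^{-1}(b_n)$. Let $O_1$ be the set of edges of $X_\alpha$ with exactly one end in $b$, and let $\varepsilon_1=0$. For $n\ge2$, let $O_n=R_\alpha\cap b_n^2$ and $\varepsilon_n=1$.

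An edge in $O_1$ lifts to an edge of $S$ with exactly one end in $B$. Both ends of the lift lie in $q^{-1}(L(B))$. Hence neither end of an edge in $O_1$ belongs to any $b_n$. Also, $O_1$ contains no loops. It follows that the $O_n$ are pairwise disjoint and that (T) holds, with $d=0$ for edges in $O_1$ and $d=1$ for all other edges.

By Lemma 3 there is $r$ such that
$$u^\alpha_r(s_1)=u^\alpha_r(s')=0\qquad\text{and}\qquad u^\alpha_r(s_n)=1\ \text{ for }n\ge2.$$
So the closed set $q(\{u^\alpha_r=1\})$ contains $D$ and does not contain $k$. ∎

### Proof of Theorem B

Let $\mathcal D$ be the family of all countably infinite discrete subsets of $K$ that meet each $L_{\alpha,r}$ in at most one point. For $D\in\mathcal D$ put $D^*=\overline D\setminus D$. By Theorem A(1), $|D^*|=2^{\mathfrak c}$. For every $(\alpha,r)$ we have $D^*\subseteq\overline{D\setminus L_{\alpha,r}}$. So, by Lemma 7, $D^*$ misses all the sets $L_{\alpha,r}$.

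We now use a Bernstein-type recursion; compare [7]. Since $|K|=2^{\mathfrak c}$, the set $\mathcal D\times[0,1]$ has cardinality at most $2^{\mathfrak c}$. By a recursion of length at most $2^{\mathfrak c}$, choose pairwise distinct points
$$k(D,\theta)\in D^*\qquad(D\in\mathcal D,\ \theta\in[0,1]).$$
Define $f\colon K\to[0,1]$ as follows.

- On $L_{\alpha,r}$, let $f$ be the colour of $(\alpha,r)$.
- Put $f(k(D,\theta))=\theta$.
- Put $f=0$ at all other points.

These clauses concern pairwise disjoint sets, so $f$ is well defined.

By Lemma 6, $f$ maps every connected set with more than one point onto $[0,1]$. This proves (1).

Let $E\subseteq K$ be compact with $f(E)$ infinite. Then $E$ has a countably infinite discrete subset $D$ on which $f$ is injective. Since $f$ is constant on each $L_{\alpha,r}$, we have $D\in\mathcal D$. As $D^*\subseteq E$, we get $f(E)=[0,1]$. This proves (2).

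Finally, $K$ is locally connected and has no isolated points, so every nonempty open set contains a connected set with more than one point. Thus $f$ maps every nonempty open set onto $[0,1]$, and $f$ is continuous at no point. ∎
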